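\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\relu}[1]{\big[#1\big]_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Train}{\textsc{Train}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Complexity of Training Deep ReLU Neural Networks\\ below the Interpolation Threshold}
\author{Claude}
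\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boob, Dey and Lan proved that it is NP-hard to train a network of three ReLU neurons. We show that data fitted exactly by this network remain hard for much larger networks of any depth. Given $N$ such points, it is NP-hard under randomized reductions to find any fully connected ReLU network with at most $cN$ parameters that does noticeably better than a constant predictor. This is optimal up to the constant $c$. If the data are fitted by a shallow network of suitable constant width, the same hardness holds for all networks with $N^{1/2-\eps}$ neurons, where the exponent $1/2$ is optimal. In dimension $d$ it also holds for all networks of any prescribed polynomial size and depth $d^{1-\eps}$.
\end{abstract}

\noindent\textbf{Keywords:} NP-hardness, deep neural network, ReLU activation function, over-parameterization, minimum distance

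\section{Introduction}

A ReLU neural network computes a function $F:\R^d\to\R$ by composing affine maps with the activation $[t]_+=\max(t,0)$. To train it on data $(x^i,y^i)$, $i=1,\dots,N$, is to choose the affine maps so that
\begin{equation}\label{eq:err}
\err(F)=\frac1N\sum_{i=1}^N\big(F(x^i)-y^i\big)^2
\end{equation}
is small. Boob, Dey and Lan \cite{BDL} considered the network with two neurons in the first layer and one in the second. They proved that deciding whether it can reach error zero is NP-hard. They also observed that training is easy once the first layer has $N$ neurons, and asked what happens in between.

Someone who knows that a small network fits the data is free to train a wider or deeper one. We ask how large that network must be before the problem stops being NP-hard. We begin with what is known.

\paragraph{Complexity of training a prescribed architecture}
Hardness for threshold activations goes back to Megiddo \cite{Meg} and to Blum and Rivest \cite{BR}. For one hidden ReLU layer, Goel, Klivans, Manurangsi and Reichman \cite{GKMR} proved NP-hardness of exact fitting at every constant width $k\ge2$. When the width is part of the input, the problem is NP-hard in the plane \cite{FH}, and it is $\exists\R$-complete with two outputs \cite{BHJMW}. If the whole graph is fixed, inputs included, it can be decided in polynomial time \cite{Myr}. In the hardness results just listed, the trained network has the same size as the one that fits the positive instances.

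\paragraph{Training with a larger network}
The closest NP-hardness result that we know is due to Khot and Saket \cite{KS}, who strengthened \cite{ABFKP}. Unless $\mathrm{NP}=\mathrm{RP}$, an intersection of two halfspaces cannot be weakly learned by any function of a constant number of halfspaces. This covers ReLU networks with a constant number of neurons. Hardness for arbitrary predictors is known under cryptographic or average-case assumptions \cite{KlS,LSS,DV,Tie}, and there are obstacles to deriving it from NP-hardness \cite{ABX}. The fastest known learners for two halfspaces take time about $2^{\sqrt d}$ \cite{APS,Lu}.

\paragraph{Related literature}
Any $N$ distinct points can be interpolated with $O(N+d)$ parameters \cite{Zhang}, or with $O(\sqrt N)$ neurons \cite{YSJ}. Siegel \cite{Sie} showed that arbitrary labels on exponentially close points require $\Omega(N)$ parameters at any depth. Our points are also exponentially close, but their labels have to be consistent with a tiny network whenever a given formula is satisfiable.

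Our reduction starts from the recent theorem of Hair and Sahai \cite{HS} on the minimum distance of a linear code, which we use as a black box. Random sparse noise usually misses a sparse codeword and hits every dense one. The same principle underlies the witness encryption scheme of Barta, Ishai, Ostrovsky and Wu \cite{BIOW}. We also use the neighborliness of the moment curve \cite{Gale}, and we count networks by sign patterns of polynomials, as in the VC-dimension bounds of \cite{GJ,BHLM}.

\paragraph{Main Contributions}
\begin{itemize}
\item Hardness up to the interpolation threshold: data fitted by the three-neuron network of \cite{BDL} are hard for all fully connected networks with at most $cN$ parameters, whatever their depth and widths (Theorem \ref{thm:two}). It is hard even to improve noticeably on the constant $1/2$. On the other hand, $3N+d+2$ parameters always suffice.
\item Arbitrary architectures: we prove a trade-off between the width of the network that fits the data and the size and depth of the network being trained (Theorem \ref{thm:main}). At constant width it gives hardness for $N^{1/2-\eps}$ neurons (Corollary \ref{cor:neurons}), and for any prescribed polynomial size at depth $d^{1-\eps}$ (Corollary \ref{cor:poly}).
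\end{itemize}

\section{Notation and Definitions}

We write $[n]=\{1,\dots,n\}$. A \emph{data set} consists of $N$ distinct points of $\mathbb{Q}^d$, written in binary, with labels in $\{0,1\}$. As in \cite{BDL}, a \emph{$k$-ReLU NN} is a function
\begin{equation}\label{eq:krelu}
F(x)=\Big[w_0+\sum_{j=1}^k w_j\relu{a_j(x)}\Big]_+,
\end{equation}
where $a_1,\dots,a_k$ are affine.

A general \emph{network} is a directed acyclic graph with $d$ input nodes, whose other nodes are called neurons. Each edge has a real weight and each neuron has a real bias. These are the \emph{parameters}. The \emph{preactivation} of a neuron is its bias plus the weighted sum of the values of its predecessors, and its value is the ReLU of the preactivation. The output is either the value or the preactivation of a designated neuron without outgoing edges.

The \emph{depth} is the largest number of neurons on a directed path. The \emph{input width} is the number of neurons that receive an edge from an input node. A network is \emph{fully connected} if its nodes form layers, starting with the inputs, and its edges are all pairs from one layer to the next.

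\begin{definition}[Gap version of the training problem]
Let $\cN$ be a class of networks, which may depend on $N$ and $d$. In the problem $\Train(k,\cN,\delta)$ we are given a data set in which half of the labels are $1$, and must distinguish two cases:
\begin{itemize}
\item[] YES: some $k$-ReLU NN has error $0$;
\item[] NO: every network in $\cN$ has error at least $\frac14-\delta$.
\end{itemize}
\end{definition}

The constant function $1/2$ has error $1/4$. We call the problem \emph{NP-hard under randomized reductions} if a randomized polynomial-time algorithm maps satisfiable 3-CNF formulas to YES instances and unsatisfiable ones to NO instances, in each case with probability at least $2/3$. Then, unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm finds a network in $\cN$ of error below $\frac14-\delta$ on all data fitted by a $k$-ReLU NN.

\section{Main Results}

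Throughout, $0<\delta<1/4$ is an arbitrary constant and all exponents are rational.

\begin{theorem}\label{thm:two}
Let $1<\beta<3/2$. There is $c>0$ such that $\Train(2,\cN,\delta)$ is NP-hard under randomized reductions, where $\cN$ consists of all fully connected networks with at most $cN$ parameters. This holds on data sets with $N=\Theta(d^\beta)$.
\end{theorem}

A fully connected architecture can represent every $2$-ReLU NN if it has at least two ReLU layers and at least two neurons in the first. So exact training is hard for every such architecture with at most $cN$ parameters. Theorem \ref{thm:two} is a special case of the following trade-off.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\alpha>0$ and $\beta>1$ satisfy
\begin{equation}\label{eq:tradeoff}
\beta-1<(k-1)(1-\alpha).
\end{equation}
There is $c>0$ such that $\Train(k,\cN,\delta)$ is NP-hard under randomized reductions on data sets with $N=\Theta(d^\beta)$. Here $\cN$ consists of all networks with at most $cN$ parameters that have depth at most $d^\alpha$ or input width at most $d^\alpha$.
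\end{theorem}

Two consequences are as follows.

\begin{corollary}\label{cor:neurons}
Let $k\ge2$ and $\eps>0$. Then $\Train(k,\cN,\delta)$ is NP-hard under randomized reductions, where $\cN$ consists of all networks with at most $N^{\frac{k-1}{2k-1}-\eps}$ neurons.
\end{corollary}

The exponent $\frac{k-1}{2k-1}$ equals $1/3$ for the $2$-ReLU NN and tends to $1/2$ as $k$ grows.

\begin{corollary}\label{cor:poly}
Let $B\ge1$, $0<\eps<1$ and $k=\lfloor B/\eps\rfloor+2$. Then $\Train(k,\cN,\delta)$ is NP-hard under randomized reductions, where $\cN$ consists of all networks with at most $d^B$ parameters and depth at most $d^{1-\eps}$.
\end{corollary}

The bound $cN$ and the limiting exponent $1/2$ are optimal, because of the following known constructions \cite{Zhang,YSJ}. We include a short proof in Appendix \ref{apx:upper}.

\begin{proposition}\label{prop:upper}
For every data set one can find in polynomial time a fully connected network of error $0$ with at most $3N+d+2$ parameters, and another with at most $4\lceil\sqrt N\rceil+1$ neurons.
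\end{proposition}

The idea behind Theorem \ref{thm:main} is to place the data on very short segments, labelled $0$ on one half and $1$ on the other. The position of a segment is a sum of random vectors on rapidly decreasing scales. If the formula is satisfiable, a sparse codeword gives a linear form that vanishes on almost all of these vectors, and a single neuron can then read the label. One further neuron memorizes the few segments on which this fails. If the formula is unsatisfiable, the random vectors are close to general position. Each scale then tends to fix the activations of one more layer of the trained network. Once all layers are fixed, the network is affine on the segment and cannot fit it.

\section{Training Deep ReLU Networks is NP-hard}

For a linear code $\mathcal C\subseteq\R^n$, let $d(\mathcal C)$ be the smallest number of nonzero entries of a nonzero codeword, with $d(\{0\})=\infty$.

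\begin{theorem}[Hair and Sahai {\cite[Theorem 1.6]{HS}}, over $\R$]\label{thm:HS}
Fix $0<\eps<1$. A deterministic polynomial-time reduction maps a 3-CNF formula to a positive integer $R$ and an integer matrix with $n$ columns, whose real kernel $\mathcal C$ has the following property. If the formula is satisfiable, then $d(\mathcal C)\le R$. Otherwise $d(\mathcal C)>n^{1-\eps}R$.
\end{theorem}

A ReLU discards only one sign, so we need the sparse codeword to be nonnegative. The next lemma, proved in Appendix \ref{apx:sign}, arranges this.

\begin{lemma}\label{lem:sign}
Fix $0<\xi<1$ and $q_0$. A deterministic polynomial-time reduction maps a 3-CNF formula to an integer $q\ge q_0$, written in unary, and vectors $z_1,\dots,z_T\in\Z^r$ that span $\R^r$, where $1\le r\le q$, such that:
\begin{enumerate}[(i)]
\item if the formula is satisfiable, some nonzero linear form is nonnegative on all $z_i$ and positive on at most $q^{\xi-1}T$ of them;
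\item otherwise, every nonzero linear form is nonzero on at least $q^{-\xi}T$ of the $z_i$.
\end{enumerate}
\end{lemma}

We also need Warren's bound \cite{War}, in the version that allows zero signs (see \cite{GJ}). It says that $s\ge v$ real polynomials of degree at most $D$ in $v$ variables have at most $(8eDs/v)^v$ sign patterns in $\{-,0,+\}^s$. Hence for all $s,v,D\ge1$,
\begin{equation}\label{eq:warren}
\text{the number of sign patterns is at most }(22sD)^v.
\end{equation}

\subsection{Reduction}

Fix $k,\alpha,\beta$ as in Theorem \ref{thm:main}, and choose $\xi>0$ with
\begin{equation}\label{eq:slack}
\beta-1<(k-1)(1-\alpha-4\xi).
\end{equation}
Apply Lemma \ref{lem:sign} with this $\xi$ and a large constant $q_0$. Asymptotic notation refers to $q\to\infty$. The space $\R^d=(\R^r)^{k-1}\times\R^{2q}$ is divided into $k$ \emph{blocks}, and we write $x=(x_1,\dots,x_k)$. Thus $2q\le d\le(k+1)q$. Set
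\[
P=\lceil d^\beta\rceil,\qquad K=P^3,\qquad m=\lceil q^\xi\rceil\lceil4\log_2K\rceil,\qquad J=\lceil3/\delta\rceil,
\]
\[
M_1=\lceil d^{\alpha+2\xi}\rceil,\qquad M_2=2P,\qquad M=M_1+M_2.
\]
By \eqref{eq:slack}, $M_1\le d$.

\paragraph{Gadget points}
Draw $\zeta_1,\dots,\zeta_K\in\Z^r$ independently, each of the form $\sum_{h=1}^m\gamma_hz_{\iota_h}$. Here all $\gamma_h\in[K^4]$ and $\iota_h\in[T]$ are independent and uniform. These are the gadget points of each of the first $k-1$ blocks. The gadget points of the last block are $\mu(1),\dots,\mu(K)$, where
\[
\mu(\tau)=(\tau,\tau^2,\dots,\tau^{2q}).
\]
Let $\bar z=z_1+\dots+z_T$. Let $A\ge1$ be the largest absolute value of a coordinate of $\bar z$, of a $z_i$, or of a gadget point. Put
\[
H=(4qA)^{2q},\qquad \eta=\frac1{3H},\qquad \Lambda=6d^2(A+1)(K+1)^{2q}H.
\]

\paragraph{Contractions}
For $u\in[K]$ define an affine map $\psi_u$ of $\R^{2q}$ by
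\[
\psi_u(y)_j=u^j+\sum_{i=1}^j\binom ji u^{j-i}\Lambda^{-i}y_i .
\]
If $\omega$ denotes the last unit vector of $\R^{2q}$, then
\begin{equation}\label{eq:psi}
\psi_u\big(\mu(\tau)+t\omega\big)=\mu(u+\tau/\Lambda)+t\Lambda^{-2q}\omega .
\end{equation}
A \emph{letter} is a tuple $\bu=(u_1,\dots,u_k)\in[K]^k$. It defines the invertible affine map
\[
\varphi_\bu(x)=\big(\zeta_{u_1}+x_1/\Lambda,\ \dots,\ \zeta_{u_{k-1}}+x_{k-1}/\Lambda,\ \psi_{u_k}(x_k)\big).
\]
Every block of $\varphi_\bu(0)$ is a gadget point. Let $\Delta\subset\R^d$ be the simplex on which all coordinates are at least $-(A+1)$ and their sum is at most $d(A+1)$. It contains $[-A-1,A+1]^d$, and $\|x\|_\infty\le2d(A+1)$ on it. The absolute row sums of the linear part of $\varphi_\bu$ are at most $(K+1)^{2q}/\Lambda$. Therefore
\begin{equation}\label{eq:contract}
\|\varphi_\bu(x)-\varphi_\bu(0)\|_\infty\le\eta/d\quad\text{for }x\in\Delta,\qquad\text{and}\qquad\varphi_\bu(\Delta)\subseteq\Delta .
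\end{equation}

\paragraph{Data}
Draw $P$ independent \emph{words} $(\bu^1,\dots,\bu^M)$, each in two phases.
\begin{enumerate}
\item The first $M_1$ letters are independent and uniform in $[K]^k$.
\item Given these, the other $M_2$ letters are independent and uniform in $S_1\times\dots\times S_{k-1}\times[K]$, where $S_j$ is the multiset $\{u^1_j,\dots,u^{M_1}_j\}$.
\end{enumerate}
The first phase will defeat networks of small depth, and the second those of small input width. Let $v=(\bar z,\dots,\bar z,\omega)$. Each word contributes the $2J$ points
\[
x(t)=\varphi_{\bu^1}\circ\dots\circ\varphi_{\bu^M}(tv),\qquad t\in\{\pm2^{-1},\dots,\pm2^{-J}\},
\]
with label $1$ if $t>0$ and label $0$ if $t<0$. Note that $tv$ lies in the interior of $\Delta$. By \eqref{eq:psi},
\begin{equation}\label{eq:points}
x(t)_j=\sum_{h=1}^M\Lambda^{1-h}\zeta_{u^h_j}+t\Lambda^{-M}\bar z\quad(j<k),\qquad
x(t)_k=\mu(\tau)+t\Lambda^{-2qM}\omega,
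\end{equation}
where $\tau=\sum_h\Lambda^{1-h}u^h_k$ is the \emph{address} of the word.

There are $N=2JP=\Theta(d^\beta)$ points, and the construction takes polynomial time. With probability at least $1-P^2/K$, the words have different values of $u^1_k$. Their addresses then differ, since $\Lambda>2K$, and so all points are distinct.

We first treat satisfiable formulas. The proof of the next lemma is in Appendix \ref{apx:forward}.

\begin{lemma}\label{lem:forward}
If the formula is satisfiable, then with probability $1-o(1)$ some $k$-ReLU NN fits all the data.
\end{lemma}

For the rest of this section the formula is unsatisfiable.

\subsubsection{Gadget Points and Hyperplanes}

Few gadget points lie near any one hyperplane. The proof is in Appendix \ref{apx:gadget}.

\begin{lemma}\label{lem:gadget}
With probability $1-o(1)$ the following holds in every block. For every vector $b$ with $\|b\|_\infty=1$ and every $b_0\in\R$, at most $2q$ of the $K$ gadget points $y$, counted with multiplicity, satisfy $|\langle b,y\rangle+b_0|\le\eta$.
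\end{lemma}

Fix gadget points with this property. In the second phase, each word uses only $M_1$ of them in each block $j<k$, so we need a version for these subsets. Let $\cL\subseteq\R^r$ be a subspace. Call a word \emph{$(\cL,j)$-heavy} if there are $b\in\cL$ with $\|b\|_\infty=1$ and $b_0\in\R$ such that
\[
|\langle b,\zeta_u\rangle+b_0|\le\eta\quad\text{for more than }d^{\alpha+\xi}\text{ elements }u\text{ of }S_j .
\]

\begin{lemma}\label{lem:heavy}
With probability $1-o(1)$ over the first phase, for every $j<k$ and every $\cL$ of dimension at most $d^\alpha$, fewer than $d$ words are $(\cL,j)$-heavy.
\end{lemma}

The proof is in Appendix \ref{apx:heavy}. We apply both lemmas through the following observation. Say that a function \emph{crosses} a set if it takes both a positive and a negative value there.

\begin{lemma}\label{lem:cross}
Let $f$ be a nonconstant affine function on $\R^d$. Scale it so that its gradient $(b_1,\dots,b_k)$ has maximum norm $1$, and choose a block $j$ with $\|b_j\|_\infty=1$. Fix all components of a letter $\bu$ except $u_j$. Then there is $b_0\in\R$ such that $f$ can cross $\varphi_\bu(\Delta)$ only if the $u_j$-th gadget point $y$ of block $j$ satisfies $|\langle b_j,y\rangle+b_0|\le\eta$.
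\end{lemma}

\begin{proof}
If $f$ crosses $\varphi_\bu(\Delta)$, then it has a zero there, and $|f(\varphi_\bu(0))|\le\eta$ by \eqref{eq:contract}. Moreover $f(\varphi_\bu(0))=\langle b_j,y\rangle+b_0$, where $b_0$ does not depend on $u_j$.
\end{proof}

\subsubsection{From Hyperplanes to Complete Networks}

The following experiment describes either phase. For each $i\in[P]$ we are given an affine map $\Phi_i^0$ of $\R^d$ and a nonempty multiset $\cA_i$ of at most $K^k$ letters. In each step $h=1,\dots,L$ and for each $i$, we independently draw a uniform letter $\bu\in\cA_i$ and put $\Phi_i^h=\Phi_i^{h-1}\circ\varphi_\bu$. The \emph{cells} $\Phi_i^h(\Delta)$ of word $i$ are nested, by \eqref{eq:contract}.

A \emph{schedule} of a network is an ordered partition of its neurons into groups, such that every edge between neurons leads to a later group. Given a network and a schedule, we process the groups in order, separately for each word. Each neuron of a processed group is marked active or inactive. We maintain the invariant that, throughout the current cell, active neurons have nonnegative preactivation and inactive neurons have nonpositive preactivation. The preactivations in the next group are therefore affine on the current cell.

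In step $h$, a letter $\bu\in\cA_i$ is \emph{obstructed} if one of the preactivations in the next group crosses $\Phi_i^{h-1}\circ\varphi_\bu(\Delta)$. If the drawn letter is obstructed, no group is processed in this step. Otherwise the next group is processed. Each of its neurons is marked active if its preactivation is nonnegative on the new cell, and inactive if not. This preserves the invariant. When no group is left, no letter is obstructed.

\begin{definition}
A word is \emph{settled} if all groups have been processed after step $L$. It is \emph{regular} if in every step at most a fraction $p=d^{-\xi}$ of its letters are obstructed.
\end{definition}

On the last cell of a settled word, the network is an affine function. For a fixed network, a regular word is very likely to be settled. The key lemma says that choosing the network after seeing the words gains only a constant number of words per parameter, regardless of depth.

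\begin{lemma}\label{lem:key}
There is a constant $C\ge1$, depending only on $k,\beta,\xi$, with the following property. Let $1\le W\le P$. With probability at least $1-1/d$, for every network with at most $W$ parameters and every schedule of it with at most $L/2$ groups, at most $C(W+P/\log d)$ words are regular but not settled.
\end{lemma}

\begin{proof}
There are $d^{O(W)}$ choices of the graph and the schedule. Fix one, and let the parameters vary.

The \emph{record} of step $h$ lists the sign of every preactivation in the next group of word $i$ at every vertex of $\Phi_i^{h-1}\circ\varphi_\bu(\Delta)$, for all $i\in[P]$ and all $\bu\in\cA_i$. It depends on the parameters and on the letters drawn before step $h$, but not on those drawn in step $h$. It determines which letters are obstructed. Together with the letters of step $h$, it also determines the new marks. Let $\cT_h$ be the set of sequences of records of steps $1,\dots,h$ that arise from some choice of parameters.

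Fix the letters drawn before step $h$ and an element of $\cT_{h-1}$. All current marks and cells are then known. So each value whose sign enters the next record is a fixed polynomial of degree at most $W$ in the parameters. There are at most $PK^kW(d+1)$ such polynomials. By \eqref{eq:warren}, the element has at most $\Gamma=d^{O(W)}$ extensions in $\cT_h$.

Call a pair $(i,h)$ a \emph{stall} if in step $h$ at most a fraction $p$ of $\cA_i$ is obstructed, and yet the drawn letter is obstructed. For $\sigma\in\cT_h$, let $s(\sigma)$ be the number of stalls in steps $1,\dots,h$, and put
\[
X_h=\sum_{\sigma\in\cT_h}p^{-s(\sigma)},\qquad X_0=1 .
\]
Condition on the letters drawn before step $h$. This fixes $\cT_h$. For each of its elements, the $P$ words stall in step $h$ independently, each with probability at most $p$. Each word thus contributes a factor of expectation at most $1+p\cdot p^{-1}=2$. Hence
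\[
\E[X_h\mid\text{letters before step }h]\le\Gamma\,2^PX_{h-1},\qquad\text{and so}\qquad \E X_L\le(\Gamma\,2^P)^L .
\]
Sum over all graphs and schedules and apply Markov's inequality. With probability at least $1-1/d$, the number $s$ of stalls of every scheduled network satisfies $p^{-s}\le d^{O(W)}(\Gamma\,2^P)^L$. Since $p=d^{-\xi}$, this gives $s=O\big(L(W+P/\log d)\big)$.

An unsettled word has drawn fewer than $L/2$ unobstructed letters. If it is regular, it therefore has more than $L/2$ stalls. The lemma follows.
\end{proof}

We can now prove the reverse direction of the reduction.

\begin{lemma}\label{lem:reverse}
Let $c=\delta/(4JC)$. If the formula is unsatisfiable, then with probability $1-o(1)$ the following holds. Every network with at most $cN$ parameters, and with depth or input width at most $d^\alpha$, has error at least $\frac14-\delta$.
\end{lemma}

\begin{proof}
Let $W=\lfloor cN\rfloor$, so that $CW\le\delta P/2$. We apply Lemma \ref{lem:key} twice. For the first phase, $\Phi_i^0$ is the identity, $\cA_i=[K]^k$ and $L=M_1$. For the second phase we condition on the first. Then $\Phi_i^0$ is the composition of the first $M_1$ maps of word $i$, $\cA_i=S_1\times\dots\times S_{k-1}\times[K]$ and $L=M_2$. With probability $1-o(1)$, both conclusions hold, as do those of Lemmas \ref{lem:gadget} and \ref{lem:heavy}. Consider any network with at most $W$ parameters.

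\emph{Case 1: the depth is at most $d^\alpha$.} Group the neurons by the length of the longest path of neurons ending in them. This gives at most $d^\alpha\le M_1/2$ groups. Use the first phase. A preactivation in the next group, composed with $\Phi_i^{h-1}$, is affine on $\Delta$. By Lemmas \ref{lem:gadget} and \ref{lem:cross}, it obstructs at most a fraction $2q/K$ of the letters. A group has at most $P$ neurons, and $2qP/K\le1/d\le p$. So every word is regular.

\emph{Case 2: the input width is at most $d^\alpha$.} Let each neuron form its own group, in a topological order. This gives at most $P=M_2/2$ groups. Use the second phase. Let $\cL\subseteq\R^d$ be spanned by the vectors of weights on the edges from the inputs, one vector for each neuron. Then $\dim\cL\le d^\alpha$. For $j<k$, let $\cL_j$ be the projection of $\cL$ to block $j$.

Once the earlier neurons are marked, the preactivation of the next neuron is an affine function with gradient in $\cL$. The linear part of $\Phi_i^{h-1}$ is block diagonal, and is scalar on each block $j<k$. So after composing with $\Phi_i^{h-1}$, block $j$ of the gradient lies in $\cL_j$ for every $j<k$.

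Suppose that word $i$ is not $(\cL_j,j)$-heavy for any $j<k$. A constant function obstructs no letter. For a nonconstant one, take the block $j$ given by Lemma \ref{lem:cross}. If $j<k$, the fraction of obstructed letters is at most $d^{\alpha+\xi}/M_1\le p$. If $j=k$, it is at most $2q/K\le p$. So the word is regular. By Lemma \ref{lem:heavy}, this covers all but $(k-1)d=o(P)$ words.

In both cases at most $\delta P/2+o(P)\le\delta P$ words are unsettled. The data points of a settled word lie in its last cell, so the output $F(x(t))$ is affine in $t$. Their labels are $\frac12+\frac12\operatorname{sgn}t$. The functions $1$ and $t$ are orthogonal on $\{\pm2^{-1},\dots,\pm2^{-J}\}$. Hence the mean squared error of any affine function on these $2J$ points is at least
\[
\frac14\left(1-\frac{\big(\sum_{j=1}^J2^{-j}\big)^2}{J\sum_{j=1}^J4^{-j}}\right)\ge\frac14\Big(1-\frac3J\Big)\ge\frac{1-\delta}4 .
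\]
Thus $\err(F)\ge(1-\delta)^2/4\ge\frac14-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemmas \ref{lem:forward} and \ref{lem:reverse}, choosing $q_0$ so large that the total probability of failure is at most $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $k=2$ and $\alpha=\beta-1$. Condition \eqref{eq:tradeoff} becomes $\beta<3/2$. A fully connected network with at most $cN$ parameters has input width at most $cN/d$. This is at most $d^\alpha$ if $c$ is small enough.
\end{proof}

Corollaries \ref{cor:neurons} and \ref{cor:poly} are derived in Appendix \ref{apx:cor}.

\begin{remark}[Classification]
The same data are hard if we predict label $1$ exactly when $F(x)>1/2$. Lower the bias of the output neuron by $1/2$, and run the proof of Lemma \ref{lem:reverse} on this network. On the last cell of a settled word, the output preactivation is affine and does not change sign. It is thus identically zero, or has one strict sign on the interior of the cell. So the prediction is constant on the points of that word. In the NO case, every network in the class therefore misclassifies at least a fraction $(1-\delta)/2$ of the data.
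\end{remark}

\section{Discussion}

For data fitted by the $2$-ReLU NN, we have determined up to a constant factor how many parameters a fully connected network needs before training stops being NP-hard. The answer is linear in the number of points, so depth gives no asymptotic saving. Measured in neurons, the threshold is $N^{1/2}$ in the limit of large constant $k$.

We have not closed the gap in neurons for $k=2$, where the exponent lies between $1/3$ and $1/2$. For fixed $k$, our hardness also stops short of $d^k$ parameters. Both limits come from Lemma \ref{lem:forward}, in which the last neuron can absorb only about $d$ exceptional words. Finally, the reduction is randomized and uses exponentially small distances. We do not know whether it can be made deterministic, or whether the results hold for data with an inverse-polynomial margin.

\appendix
\section{Proofs of Auxiliary Results}

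\subsection{Proof of Proposition \ref{prop:upper}}\label{apx:upper}

For some $\lambda\in[dN^2]$, the vector $w=(1,\lambda,\dots,\lambda^{d-1})$ has distinct inner products with the $N$ points, since each pair excludes at most $d-1$ values of $\lambda$. Choose $b$ so that $t=\langle w,x\rangle+b$ takes values $0<t_1<\dots<t_N$ on the data, and put $t_0=0$.

The values of the functions $[t-t_{i-1}]_+$, $i\in[N]$, on the data form a nonsingular triangular matrix. So a linear combination of them fits the labels. With one neuron that computes $t$, this network has $(d+1)+2N+(N+1)$ parameters.

For the second network, split the sorted points into at most $s=\lceil\sqrt N\rceil$ runs of at most $s$ consecutive points. For each run, use two first-layer neurons $[t-\theta]_+$ and $[t-\theta']_+$, with $\theta\ne\theta'$ in the gap just before the run. They vanish on earlier runs and span the affine functions of $t$ on this run. A combination of these at most $2s$ neurons can therefore equal any prescribed affine function on each run.

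On run $i$, write the labels as $\sum_{j\le s}\gamma_{ij}[t-t_{ij}]_+$, where $t_{ij}$ is the predecessor of its $j$-th point. Missing terms are zero. Give the second-layer neuron $(j,\pm)$ the preactivation $[\pm\gamma_{ij}]_+(t-t_{ij})$ on run $i$. Output the sum of the neurons $(j,+)$ minus the sum of the neurons $(j,-)$. All weights are obtained by solving rational linear systems of polynomial size. \qed

\subsection{Proof of Lemma \ref{lem:sign}}\label{apx:sign}

Apply Theorem \ref{thm:HS} with $\eps=\xi/3$. We can decide the instance directly if $n$ is bounded, if $\mathcal C=\{0\}$, or if $R\ge n^\eps$. (In the last case a nonzero code cannot be a NO instance.) We then replace it by a fixed long instance with the same answer and $R=1$, namely the whole space or the repetition code. So we may assume that $n$ is large, $\mathcal C\neq\{0\}$ and $R<n^\eps$.

Compute vectors $g_1,\dots,g_n\in\Z^{n'}$ such that $w\mapsto(\langle w,g_i\rangle)_{i\in[n]}$ is an isomorphism from $\R^{n'}$ onto $\mathcal C$. Let $I_i=\{2Ri+1,\dots,2Ri+2R\}$. Output $q=\lceil n^{1+\eps}\rceil$ and the $T=2nR$ vectors
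\[
z_{i,\tau}=g_i\otimes(1,\tau,\dots,\tau^{R-1}),\qquad i\in[n],\ \tau\in I_i .
\]
They span $\R^r$, where $r=n'R\le q$. The linear forms on $\R^r$ are the maps
\[
z_{i,\tau}\mapsto\sum_{s=0}^{R-1}\langle w_s,g_i\rangle\,\tau^s,\qquad w_0,\dots,w_{R-1}\in\R^{n'} .
\]

Suppose that $(\langle w,g_i\rangle)_i$ is a nonzero codeword with at most $R$ nonzero entries. Choose a polynomial $\pi$ of degree less than $R$ that has the sign of $\langle w,g_i\rangle$ on $I_i$ for every $i$ in the support. It suffices to place one root between consecutive support intervals of opposite sign. The form $z_{i,\tau}\mapsto\langle w,g_i\rangle\pi(\tau)$ is nonzero and nonnegative. It is positive on a fraction at most $R/n\le n^{\eps-1}\le q^{\xi-1}$ of the vectors.

Suppose instead that $d(\mathcal C)>n^{1-\eps}R$. In a nonzero form some $w_s$ is nonzero, so the polynomial in $\tau$ is nonzero for more than $n^{1-\eps}$ indices $i$. For each of them it vanishes on less than half of $I_i$. The form is thus nonzero on a fraction at least $n^{-\eps}/2\ge q^{-\xi}$ of the vectors. \qed

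\subsection{Proof of Lemma \ref{lem:forward}}\label{apx:forward}

Take the form given by Lemma \ref{lem:sign}(i). Consider the cone of forms that are nonnegative on all $z_i$ and vanish on every $z_i$ on which this form vanishes. The cone is nonzero, and it is pointed because the $z_i$ span $\R^r$. So it has an extreme ray, which is determined by $r-1$ independent equations $\ell(z_i)=0$. By Cramer's rule the ray contains an integer form $\ell\neq0$ with coefficients at most $H$ in absolute value. In particular,
\[
1\le\ell(\bar z)\le rAH<\Lambda .
\]

Every $\ell(\zeta_u)$ is a nonnegative integer. Call $u$ \emph{dirty} if it is positive. This happens with probability at most $mq^{\xi-1}$. By Markov's inequality, with probability $1-o(1)$ the fraction of dirty indices is at most $mq^{\xi-1}\log q=q^{2\xi-1+o(1)}$. Fix gadget points for which this holds.

Call a word \emph{exceptional} if each of $S_1,\dots,S_{k-1}$ contains a dirty index. These multisets are independent, so the expected number of exceptional words is at most
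\[
P\big(M_1\,q^{2\xi-1+o(1)}\big)^{k-1}=q^{\beta-(k-1)(1-\alpha-4\xi)+o(1)}=o(q),
\]
by \eqref{eq:slack}. With probability $1-o(1)$ there are at most $q$ of them. List their addresses as $\tau_1,\dots,\tau_q$, padding the list with zeros, and write
\[
Q(\tau)=\prod_{i=1}^q(\tau-\tau_i)^2=Q_0+\sum_{i=1}^{2q}Q_i\tau^i,\qquad Q_{2q}=1 .
\]
Define
\[
a_j(x)=-\ell(x_j)\quad(j<k),\qquad a_k(x)=-Q_0-\big\langle(Q_1,\dots,Q_{2q}),x_k\big\rangle .
\]
We evaluate these functions at a data point $x(t)$, using \eqref{eq:points}.

Let $j<k$. All indices $u^h_j$ of the word belong to $S_j$. If none is dirty, then $a_j=-t\Lambda^{-M}\ell(\bar z)$, which has the sign of $-t$. Otherwise $a_j\le-\Lambda^{1-M}+\Lambda^{-M}\ell(\bar z)<0$.

In the last block, $a_k=-Q(\tau)-t\Lambda^{-2qM}$. If $Q(\tau)=0$, this has the sign of $-t$. Otherwise $Q(\tau)\ge\Lambda^{2q(1-M)}$, because $\tau$ and all $\tau_i$ lie in $\Lambda^{1-M}\Z$. Then $a_k<0$.

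So if $t>0$, all $a_j$ are negative. If $t<0$, at least one is positive: $a_k$ for an exceptional word, and some $a_j$ with $j<k$ for any other word. For large enough $\gamma$, the $k$-ReLU NN
\[
F(x)=\Big[1-\gamma\sum_{j=1}^k\relu{a_j(x)}\Big]_+
\]
fits every label. \qed

\subsection{Proof of Lemma \ref{lem:gadget}}\label{apx:gadget}

We first show that no affine hyperplane of a block contains more than $2q$ gadget points. In the last block this holds because a nonzero polynomial of degree at most $2q$ has at most $2q$ roots.

Now fix a hyperplane of $\R^r$ with normal $b$, and draw $\zeta=\sum_h\gamma_hz_{\iota_h}$. By Lemma \ref{lem:sign}(ii), some $\langle b,z_{\iota_h}\rangle$ is nonzero, except with probability $(1-q^{-\xi})^m\le K^{-4}$. Given all other choices, at most one value of this $\gamma_h$ puts $\zeta$ on the hyperplane. So $\zeta$ lies on it with probability at most $2K^{-4}$.

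If a hyperplane contains $2r+1$ of the $\zeta_u$, then $r+1$ of them lie in the affine hull of the other $r$, for a suitable split. The affine hull of $r$ points is contained in a hyperplane. This event therefore has probability at most $K^{2r+1}(2K^{-4})^{r+1}=o(1)$. Since $r\le q$, the claim follows.

Suppose that $2q+1$ gadget points in a block of dimension $r'\le2q$ satisfy $|\langle b,y\rangle+b_0|\le\eta$. They lie on no hyperplane, so $r'$ of their differences are the rows of a nonsingular integer matrix $G$. Its entries are at most $2A$ in absolute value, and $\|Gb\|_\infty\le2\eta$. Cramer's rule gives
\[
\|b\|_\infty\le r'!\,(2A)^{r'-1}\cdot2\eta\le2H\eta<1 ,
\]
a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:heavy}}\label{apx:heavy}

Fix $j<k$ and let $U=\lfloor d^\alpha\rfloor$. Suppose that $d$ words are $(\cL,j)$-heavy. Write $\cL$ as the column space of an $r\times U$ matrix $G$. The forms that witness heaviness define sets
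\[
B_s=\big\{u\in[K]:|\langle Gw_s,\zeta_u\rangle+b_{0,s}|\le\eta\big\},\qquad s\in[d],
\]
where $w_s\in\R^U$ and $b_{0,s}\in\R$. By Lemma \ref{lem:gadget}, each $B_s$ has at most $2q$ elements.

The tuple $(B_1,\dots,B_d)$ is determined by the signs of $2Kd$ polynomials of degree at most $2$ in $rU+d(U+1)\le3dU$ variables. By \eqref{eq:warren}, it belongs to a family of $\exp(O(d^{1+\alpha}\log d))$ tuples. This family depends only on the gadget points.

Fix a tuple in the family whose sets have at most $2q$ elements, and one of the at most $P^d$ lists of $d$ distinct words. Since $2qM_1/K\le1/d$, the multiset $S_j$ of the $s$-th word has more than $d^{\alpha+\xi}$ elements in $B_s$ with probability at most
\[
(2qM_1/K)^{d^{\alpha+\xi}}\le\exp(-d^{\alpha+\xi}).
\]
The words are independent, so this happens for all $s$ with probability at most $\exp(-d^{1+\alpha+\xi})$. A union bound over $j$, the tuples and the lists completes the proof. \qed

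\subsection{Proofs of Corollaries \ref{cor:neurons} and \ref{cor:poly}}\label{apx:cor}

For Corollary \ref{cor:neurons}, choose $0<\alpha<(k-1)/k$ with $\frac{\alpha}{1+\alpha}>\frac{k-1}{2k-1}-\eps$, and let $\beta=1+\alpha$. Then \eqref{eq:tradeoff} holds. Since $N=\Theta(d^{1+\alpha})$, a network in $\cN$ has $U=o(d^\alpha)$ neurons. Its depth is at most $d^\alpha$, and it has at most $U(d+U+1)=o(N)$ parameters. So Theorem \ref{thm:main} applies.

For Corollary \ref{cor:poly}, take $\alpha=1-\eps$ and $\beta=B+1$. Condition \eqref{eq:tradeoff} reads $B<(k-1)\eps$, which holds, and $d^B=o(N)$. \qed

\begin{thebibliography}{99}\small

\bibitem{ABFKP} M. Alekhnovich, M. Braverman, V. Feldman, A. Klivans, T. Pitassi. The complexity of properly learning simple concept classes. \emph{J. Comput. System Sci.} 74 (2008).

\bibitem{APS} J. Alman, S. Patel, R. Servedio. Learning functions of halfspaces. STOC 2026. arXiv:2603.08700.

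\bibitem{ABX} B. Applebaum, B. Barak, D. Xiao. On basing lower-bounds for learning on worst-case assumptions. FOCS 2008.

\bibitem{BIOW} O. Barta, Y. Ishai, R. Ostrovsky, D. Wu. On succinct arguments and witness encryption from groups. CRYPTO 2020.

\bibitem{BHLM} P. Bartlett, N. Harvey, C. Liaw, A. Mehrabian. Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. \emph{J. Mach. Learn. Res.} 20 (2019).

\bibitem{BHJMW} D. Bertschinger, C. Hertrich, P. Jungeblut, T. Miltzow, S. Weber. Training fully connected neural networks is $\exists\R$-complete. NeurIPS 2023.

\bibitem{BR} A. Blum, R. Rivest. Training a 3-node neural network is NP-complete. \emph{Neural Networks} 5 (1992).

\bibitem{BDL} D. Boob, S. S. Dey, G. Lan. Complexity of training ReLU neural network. \emph{Discrete Optim.} 44 (2022). arXiv:1809.10787.

\bibitem{DV} A. Daniely, G. Vardi. From local pseudorandom generators to hardness of learning. COLT 2021.

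\bibitem{FH} V. Froese, C. Hertrich. Training neural networks is NP-hard in fixed dimension. NeurIPS 2023.

\bibitem{Gale} D. Gale. Neighborly and cyclic polytopes. \emph{Proc. Sympos. Pure Math.} 7 (1963).

\bibitem{GKMR} S. Goel, A. Klivans, P. Manurangsi, D. Reichman. Tight hardness results for training depth-2 ReLU networks. ITCS 2021.

\bibitem{GJ} P. Goldberg, M. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18 (1995).

\bibitem{HS} I. M. Hair, A. Sahai. Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more. Preprint, arXiv:2612.12869 (2026).

\bibitem{KS} S. Khot, R. Saket. On the hardness of learning intersections of two halfspaces. \emph{J. Comput. System Sci.} 77 (2011).

\bibitem{KlS} A. Klivans, A. Sherstov. Cryptographic hardness for learning intersections of halfspaces. \emph{J. Comput. System Sci.} 75 (2009).

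\bibitem{LSS} R. Livni, S. Shalev-Shwartz, O. Shamir. On the computational efficiency of training neural networks. NIPS 2014.

\bibitem{Lu} S. Lu. Learning intersections of two halfspaces. arXiv:2612.19653 (2026).

\bibitem{Meg} N. Megiddo. On the complexity of polyhedral separability. \emph{Discrete Comput. Geom.} 3 (1988).

\bibitem{Myr} D. Myrisiotis. The complexity of exactly training constant-size ReLU networks. arXiv:2612.42320.

\bibitem{Sie} J. W. Siegel. Sharp lower bounds on interpolation by deep ReLU neural networks at irregularly spaced data. arXiv:2302.00834 (2023).

\bibitem{Tie} S. Tiegel. Improved hardness results for learning intersections of halfspaces. COLT 2024.

\bibitem{War} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133 (1968).

\bibitem{YSJ} C. Yun, S. Sra, A. Jadbabaie. Small ReLU networks are powerful memorizers: a tight analysis of memorization capacity. NeurIPS 2019.

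\bibitem{Zhang} C. Zhang, S. Bengio, M. Hardt, B. Recht, O. Vinyals. Understanding deep learning requires rethinking generalization. ICLR 2017.

\end{thebibliography}
\end{document}
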